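\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}^k}

\title{The Shapley-Taylor Index Without Linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{interaction index} of order $k$ divides a model's prediction among sets of at most $k$ features. Dhamdhere, Sundararajan and Agarwal characterized the Shapley-Taylor index by linearity, dummy, symmetry, efficiency and an interaction distribution axiom.

We give a characterization without linearity, dummy or interaction distribution. The Shapley-Taylor index is the only efficient, symmetric and \emph{monotone} index that reports the coefficient of a model consisting of a single cross of at most $k$ features. For $k=1$ this is Young's theorem on the Shapley value.

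We then drop the last condition as well. If the supply of features is unlimited, every efficient, symmetric and monotone index is linear, and these indices correspond one-to-one to Taylor formulas with nonnegative weights. Lipschitz continuity in the discrete derivatives already forces linearity. With only $n$ features, linearity can fail for every $k\ge2$. On models that use $m$ of the features, the largest possible deviation has order $m/n$ for monotone indices and $\sqrt{m/n}$ for Lipschitz ones.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Attribution methods explain a prediction by giving each feature a share of it. Interaction indices also give shares to small sets of features, so that they can report effects such as a negation acting on an adjective. The shares have no ground truth, so the usual way to choose an index is to state requirements and prove that only one index meets them. Such a result is as convincing as its least convincing requirement.

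The characterization of the Shapley-Taylor index in \cite[Theorem 2]{DSA} has two requirements that are open to question. Linearity reduces all models to pure interactions by assumption. The interaction distribution axiom then prescribes most of the answer on pure interactions of every size. Tsai, Yeh and Ravikumar \cite{TYR} criticize the second axiom, and ask for a more natural condition that selects a unique index.

For single features, Young \cite{Young} replaced linearity by a requirement that is easy to defend: a feature whose marginal contributions all increase should not lose credit. In this paper we determine what this requirement implies for interactions.

\subsection{Related Work}

\subsubsection{Values and Interaction Indices for Games}

Grabisch and Roubens \cite{GR} extended the axioms of Shapley \cite{Shapley} to interactions. Dubey, Neyman and Weber \cite{DNW} represented linear, symmetric, monotone values by measures on $[0,1]$. Fujimoto, Kojadinovic and Marichal \cite{FKM} did the same for interaction indices. These results assume linearity. Once we have proved linearity, our representation is obtained as theirs is.

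\subsubsection{Interaction Indices in Machine Learning}

Faith-Shap \cite{TYR} and $n$-Shapley values \cite{BvL} are efficient alternatives to the Shapley-Taylor index. Faith-Shap is characterized within a family of least-squares indices, all of which are linear. Bordt and von Luxburg \cite{BvL} show that all three indices recover models whose interactions have order at most $k$.

The closest work that avoids linearity is the following. Patel, Strobel and Zick \cite{PSZ} use monotonicity and a merging axiom to characterize the Banzhaf interaction index, which is not efficient. Lundstrom and Razaviyayn \cite{LR} characterize the M\"obius transform, which is the case $k=n$, using a weakened form of linearity. We know of no earlier characterization of the Shapley-Taylor index for $1<k<n$ that avoids linearity.

\subsection{Model}

The set of features $N$ is finite, of size $n$, or countably infinite. A set $C$ is a \emph{carrier} of $F:2^N\to\R$ if $F(W)=F(W\cap C)$ for all $W$. A model is a function with a finite carrier, and $\G^N$ is the space of models. An infinite $N$ describes a method that accepts any finite number of features and is unaffected by padding a model with unused ones.

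We write $s=|S|$ and $r=|R|$, omit braces around small sets, and use $\|\cdot\|$ for the supremum norm. The discrete derivative
\[
\delta_SF(W)=\sum_{R\subseteq S}(-1)^{s-r}F\big((W\setminus S)\cup R\big)
\]
is regarded as a function of $W\subseteq N$. If $C$ is a carrier of $F$, then $C\setminus S$ is a carrier of $\delta_SF$, and $\delta_SF=0$ unless $S\subseteq C$.

For finite $T$, the \emph{cross} $u_T$ equals $1$ on supersets of $T$ and $0$ elsewhere. Every model is a finite sum $F=\sum_Ta_Tu_T$, where $a_T=\delta_TF(\emptyset)$. We have $\delta_Su_T=u_{T\setminus S}$ if $S\subseteq T$, and $\delta_Su_T=0$ otherwise.

Fix an order of explanation $k$ with $1\le k\le|N|$. An \emph{index} is a family of maps $\phi_S:\G^N\to\R$, one for each $S\subseteq N$ with $1\le s\le k$. The maps are not assumed to be linear or continuous.

\subsection{Our Results}

\begin{itemize}
\item For every $N$ and $k$, the Shapley-Taylor index is the only index that is efficient, symmetric, monotone, and exact on single crosses of size at most $k$ (Theorem~\ref{thm:unique}). The proof also recovers the theorem of \cite{DSA} (Remark~\ref{rem:source}).
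\item Our main result needs no exactness condition. For infinite $N$, Young's three axioms force linearity at every order, and we list all the indices that satisfy them (Theorem~\ref{thm:main}). Monotonicity can be weakened to a Lipschitz condition that we call stability. One number then identifies the Shapley-Taylor index among the monotone indices (Corollary~\ref{cor:one}).
\item For finite $N$ and $k\ge2$, the same axioms do not force linearity. We bound the deviation from linearity (Theorem~\ref{thm:rate}) and show that the dependence of the bounds on the number of features is optimal (Section~\ref{sec:examples}).
\end{itemize}

\section{Shapley-Taylor Indices}

\subsection{Shapley Value}

Let $\E_t[F]$ be the expectation of $F(W)$ when $W$ contains each feature independently with probability $t$. Thus $\E_t[u_T]=t^{|T|}$. The Shapley value of feature $i$ is $\int_0^1\E_t[\delta_iF]\,dt$. Young \cite{Young} proved that it is the only index of order $1$ that satisfies axioms 1--3 below.

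\subsection{Definition of Shapley-Taylor Indices}

We use the integral form from \cite[Theorem 3]{DSA}, which also makes sense for infinite $N$:
\begin{equation}\label{eq:st}
\I_S(F)=\begin{cases}\delta_SF(\emptyset)&\text{if }s<k,\\[2pt]
\int_0^1k(1-t)^{k-1}\,\E_t[\delta_SF]\,dt&\text{if }s=k.\end{cases}
\end{equation}
Each $\I_S(F)$ is a weighted average of the values of $\delta_SF$. If $N$ is finite and $s=k$, the weight of $\delta_SF(\emptyset)$ is $\int_0^1k(1-t)^{n-1}dt=k/n$.

\section{Axiomatization}

The first two axioms are those of \cite{DSA}. The third is Young's axiom, applied to sets of features.

\begin{enumerate}
\item \textbf{Efficiency axiom:} $\sum_S\phi_S(F)=F(N)-F(\emptyset)$. For infinite $N$, the series is required to converge absolutely.
\item \textbf{Symmetry axiom:} $\phi_{\pi S}(\pi F)=\phi_S(F)$ for every permutation $\pi$ of $N$, where $(\pi F)(\pi W)=F(W)$.
\item \textbf{Monotonicity axiom:} if $\delta_SF\ge\delta_SG$ pointwise, then $\phi_S(F)\ge\phi_S(G)$.
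\item \textbf{Exactness axiom:} $\phi_S(cu_S)=c$ for all $c\in\R$ and all $S$ with $1\le s\le k$.
\end{enumerate}

Exactness is a special case of the dummy partnership axiom of \cite{FKM} and of the recovery property of \cite{BvL}, and it is close to the baseline test of \cite{LR}. It concerns only crosses that the index is able to report. By contrast, the \emph{interaction distribution} axiom of \cite{DSA} demands $\phi_S(cu_T)=0$ whenever $S\subsetneq T$ and $s<k$, however large $T$ is.

We also use two weaker conditions. An index is \emph{$K$-stable} if
\[
|\phi_S(F)-\phi_S(G)|\le K\|\delta_SF-\delta_SG\|\qquad\text{for all }S,F,G,
\]
and \emph{stable} if this holds for some $K$. It is \emph{marginal} if $\phi_S(F)$ depends only on $S$ and $\delta_SF$. Monotone indices and stable indices are clearly marginal.

\begin{lemma}\label{lem:stable}
An efficient monotone index is $1$-stable.
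\end{lemma}
\begin{proof}
Let $c=\|\delta_SF-\delta_SG\|$. The differences $\phi_R(G+cu_S)-\phi_R(G)$ are nonnegative by monotonicity, and their sum over $R$ is $c$ by efficiency. Since $\delta_SF\le\delta_S(G+cu_S)$, we get $\phi_S(F)\le\phi_S(G+cu_S)\le\phi_S(G)+c$. Now exchange $F$ and $G$.
\end{proof}

The next lemma underlies all our theorems. Let $\X_S$ be the space of models with a carrier disjoint from $S$. For $x\in\X_S$, consider the total credit that the subsets of $S$ receive in the model $u_Sx$:
\[
\Psi_S(x)=\sum_{\emptyset\ne R\subseteq S}\phi_R(u_Sx).
\]

\begin{lemma}\label{lem:psi}
Let $\phi$ be efficient and marginal.
\begin{enumerate}[(a)]
\item $\phi_S(F)=\sum_{\emptyset\ne R\subseteq S}(-1)^{s-r}\,\Psi_R(u_{S\setminus R}\,\delta_SF)$.
\item $\Psi_S(x+c)=\Psi_S(x)+c$ for every constant $c$.
\item If $x,y\in\X_S$ have disjoint carriers, then for every $z\in\X_S$,
\begin{equation}\label{eq:sep}
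\Psi_S(z+x+y)+\Psi_S(z)=\Psi_S(z+x)+\Psi_S(z+y).
\end{equation}
\item If $\phi$ is monotone, then $\Psi_S$ is nondecreasing. If $\phi$ is $K$-stable, then $\Psi_S$ is $2^sK$-Lipschitz for $\|\cdot\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H=u_S\,\delta_SF$. Then $\delta_SH=\delta_SF$, so $\phi_S(H)=\phi_S(F)$. For nonempty $R\subseteq S$ we have $\Psi_R(u_{S\setminus R}\delta_SF)=\sum_{\emptyset\ne R'\subseteq R}\phi_{R'}(H)$. M\"obius inversion gives (a).

By efficiency,
\[
\Psi_S(x)=x(N)-\sum_{R\not\subseteq S}\phi_R(u_Sx).
\]
For $R\not\subseteq S$ we have $\delta_R(cu_S)=0$, which gives (b). For (c), pick $j\in R\setminus S$. It lies outside one of the two carriers, say that of $y$. Then $\delta_R(u_Sy)=0$, so adding $y$ to the argument never changes the term indexed by $R$. That term therefore satisfies \eqref{eq:sep}. So does the linear term $x(N)$.

Part (d) follows from $\delta_R(u_Sx)=u_{S\setminus R}\,x$ for $R\subseteq S$.
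\end{proof}

We can now prove the first characterization.

\begin{theorem}\label{thm:unique}
For every $N$ and $k$, the Shapley-Taylor index is the only index that satisfies axioms 1--4.
\end{theorem}

The index $\I$ is efficient by \cite[Proposition 3]{DSA}, applied to a finite carrier. The other three axioms can be read from \eqref{eq:st}. For uniqueness, let $\phi$ satisfy axioms 1--4. We determine the lower orders first and the top order second.

\begin{proposition}\label{prop:low}
If $s<k$, then $\phi_S(F)=\delta_SF(\emptyset)$.
\end{proposition}
\begin{proof}
Exactness with $c=0$ gives $\phi(0)=0$. Let $1\le|T|\le k$. By monotonicity, the numbers $\phi_R(cu_T)$ are all nonnegative or all nonpositive. They sum to $c$, and $\phi_T(cu_T)=c$. Hence they vanish for $R\ne T$.

Let $s<k$ and $j\notin S$. Taking $T=S\cup j$ shows that $\Psi_S(cu_j)=0$ for all $c$. By repeated use of \eqref{eq:sep} with $z=0$, we get $\Psi_S(c\sum_{j\in C}u_j)=0$ for every finite $C$ disjoint from $S$. If $x$ has carrier $C$ and $c=2\|x\|$, then
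\[
x(\emptyset)-c\sum_{j\in C}u_j\ \le\ x\ \le\ x(\emptyset)+c\sum_{j\in C}u_j .
\]
Parts (b) and (d) of Lemma~\ref{lem:psi} now give $\Psi_S(x)=x(\emptyset)$. This holds for every set of size less than $k$. So in part (a) only the term $R=S$ is nonzero, and it equals $\delta_SF(\emptyset)$.
\end{proof}

\begin{proposition}
If $s=k$, then $\phi_S(F)=\I_S(F)$.
\end{proposition}
\begin{proof}
We use Young's induction \cite{Young}, on the size of $\mathcal A=\{T\ne\emptyset:a_T\ne0\}$. If $\mathcal A$ is empty, both sides vanish. Otherwise let $Q$ be the intersection of the sets in $\mathcal A$.

If $S\not\subseteq Q$, choose $T\in\mathcal A$ with $S\not\subseteq T$. Then $F$ and $F-a_Tu_T$ have the same derivative $\delta_S$, so the claim follows from marginality and induction.

Every permutation of $Q$ fixes $F$. Hence $\phi_S(F)-\I_S(F)$ has the same value for all $k$-element sets $S\subseteq Q$. The two indices agree on all other sets, so efficiency makes this value zero.
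\end{proof}

This proves Theorem~\ref{thm:unique}.

\begin{remark}\label{rem:source}
The proof uses monotonicity only for $s<k$; marginality suffices for $s=k$. The axioms of \cite{DSA} give these hypotheses directly. Linearity and dummy imply $\phi_S(u_T)=0$ for $S\not\subseteq T$, and hence marginality. Interaction distribution and efficiency then give exactness, and $\phi_S(F)=\delta_SF(\emptyset)$ for $s<k$. So their theorem is a special case.
\end{remark}

\subsection{Connection to Taylor Series}

Theorem~\ref{thm:unique} has one axiom more than Young's theorem. For $k\ge2$ uniqueness needs it, since one could report Shapley values and set all interactions to zero. The question that remains is whether axioms 1--3 alone still force linearity, and which indices they allow.

Young's induction does not answer this. It uses only marginality, and for $k\ge2$ there are nonlinear indices that are efficient, symmetric and marginal (Section~\ref{sec:indep}). Nevertheless the answer is yes when $N$ is infinite.

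\begin{theorem}\label{thm:main}
Let $N$ be infinite. An index of order $k$ is efficient, symmetric and stable if and only if
\begin{equation}\label{eq:rep}
\phi_S(F)=\int_{[0,1]}\E_t[\delta_SF]\,d\mu_s(t),
\end{equation}
where $\mu_1,\dots,\mu_k$ are finite signed measures such that, for every polynomial $g$,
\begin{equation}\label{eq:taylor}
g(1)-g(0)=\sum_{s=1}^k\frac1{s!}\int_{[0,1]}g^{(s)}\,d\mu_s .
\end{equation}
In particular, every such index is linear. The measures are unique. The indices that satisfy axioms 1--3 are exactly those for which all the measures are nonnegative.
\end{theorem}

Condition \eqref{eq:taylor} can be solved explicitly. Choose any $\mu_1,\dots,\mu_{k-1}$ for which it holds for $g=t,\dots,t^{k-1}$. If $g$ is divisible by $t^k$ and $0\le s<k$, then
\[
g^{(s)}(v)=\int_0^v\frac{(v-t)^{k-1-s}}{(k-1-s)!}\,g^{(k)}(t)\,dt .
\]
Substitute this into \eqref{eq:taylor} and use Fubini's theorem. Since $g^{(k)}$ is an arbitrary polynomial, \eqref{eq:taylor} holds if and only if $\mu_k$ has the density (a Peano kernel)
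\begin{equation}\label{eq:peano}
k(1-t)^{k-1}-k\sum_{s=1}^{k-1}\binom{k-1}{s}\int_{(t,1]}(v-t)^{k-1-s}\,d\mu_s(v).
\end{equation}
For example, the monotone indices of order $2$ correspond to the probability measures $\mu_1$ with $\mu_1((t,1])\le1-t$ for all $t\in[0,1]$. The point mass at $0$ gives the Shapley-Taylor index. The uniform measure gives the Shapley value with zero interactions.

\begin{corollary}\label{cor:one}
Let $N$ be infinite and let $\phi$ be efficient and symmetric. Either of the following implies $\phi=\I$.
\begin{enumerate}[(i)]
\item $\phi$ is monotone, and $\phi_S(u_S)=1$ for one set $S$ of size $k$.
\item $\phi$ is stable and satisfies the interaction distribution axiom.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (i), $\mu_k$ has mass $1$. Taking $g=t^k$ in \eqref{eq:taylor} gives $\sum_{s<k}\binom ks\int t^{k-s}d\mu_s=0$, and the measures are nonnegative. In case (ii), $\int t^jd\mu_s=0$ for all $j\ge1$ and $s<k$. In both cases $\mu_1,\dots,\mu_{k-1}$ are concentrated at $0$. Taking $g=t^s$ shows that each has mass $1$. By \eqref{eq:peano}, $\mu_k$ has density $k(1-t)^{k-1}$. This is \eqref{eq:st}.
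\end{proof}

We deduce Theorem~\ref{thm:main} from a quantitative statement for finite $N$. Both proofs are in the Appendix.

\begin{theorem}\label{thm:rate}
Let $|N|=n$ and let $\phi$ be efficient, symmetric and $K$-stable. There is a linear index $L$ with the same three properties such that, for every $S$ and every $F$ with a carrier of size $m\ge1$,
\[
|\phi_S(F)-\phi_S(0)-L_S(F)|\le7\cdot3^sK\sqrt{\frac mn}\;\|\delta_SF\|.
\]
If $\phi$ is monotone, then $L$ can be chosen monotone, with
\[
|\phi_S(F)-\phi_S(0)-L_S(F)|\le2^{s+3}\,\frac mn\,\|\delta_SF\|.
\]
\end{theorem}

We have not tried to optimize the factors that depend on $s$.

\section{Comparison with Other Indices}\label{sec:examples}

\subsection{A Linear Model with Crosses}

Faith-Shap and $n$-Shapley values are efficient, symmetric and exact \cite{TYR,BvL}. By Theorem~\ref{thm:unique}, they violate monotonicity for every $n$ and $k$ for which they differ from $\I$.

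The model $F=u_1+u_2+u_3+cu_{123}$ from \cite{DSA} shows how. The $2$-Shapley values give each pair $c/2$, so efficiency leaves $1-c/6$ for each feature. Increasing $c$ lowers no marginal contribution of feature $1$, yet it lowers that feature's main effect.

\subsection{The OR Function}\label{sec:or}

Let $k\ge2$ and $h(c)=\max(c,0)$. We build nonlinear indices by moving credit down one order. Fix $2\le\ell\le k$. For $|T|=\ell$, let $\theta_T(F)$ depend only on $\delta_TF$, vanish when $\delta_TF=0$, and respect permutations as in axiom 2. Put
\begin{equation}\label{eq:transfer}
\phi_T=\I_T-\ell\,\theta_T\quad(|T|=\ell),\qquad
\phi_R=\I_R+\sum_{j\notin R}\theta_{R\cup j}\quad(r=\ell-1),
\end{equation}
and $\phi_S=\I_S$ for all other sets. This index is efficient, symmetric and marginal, and $\phi(0)=0$.

Let $|N|=n$ and $\theta_T=h(a_T)/n$. The resulting index is monotone. Indeed, with $x=\delta_RF$,
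\[
\phi_R(F)=x(\emptyset)+\frac1n\sum_{j\notin R}h\big(x(j)-x(\emptyset)\big),
\]
which is nondecreasing in every value of $x$. Also, $a_T=\delta_TF(\emptyset)$ has weight at least $\ell/n$ in $\I_T$, so $\phi_T$ is nondecreasing in $\delta_TF$.

Take $\ell=2$ and $2\le m\le n$. Let $F=u_1x$, where $x$ is the OR of the features $2,\dots,m$. Then $\|\delta_1F\|=1$, $\phi_1(F)=(m-1)/n$ and $\phi_1(-F)=0$. Every linear index therefore differs from $\phi_1$ by at least $(m-1)/(2n)$ at $F$ or at $-F$. So the order $m/n$ in Theorem~\ref{thm:rate} is optimal.

\subsection{The Majority Function}

We need Khintchine's inequality in the following form. If $\sigma_1,\dots,\sigma_M$ are independent uniform signs and $X=\sum_l\sigma_lc_l$, then
\begin{equation}\label{eq:khin}
\E|X|\ge\Big(\frac13\sum_lc_l^2\Big)^{1/2}\ge\frac1{\sqrt{3M}}\sum_l|c_l|.
\end{equation}
The first step follows from $(\E X^2)^3\le(\E|X|)^2\,\E X^4$ and $\E X^4\le3(\E X^2)^2$. The second is Cauchy--Schwarz.

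In \eqref{eq:transfer}, take $\ell=2$ and $\theta_{ij}=h(\E_{1/2}[\delta_{ij}F])/\sqrt n$. The functions $\chi_j=2u_j-1$ are orthonormal under $\E_{1/2}$, and $\E_{1/2}[\delta_jx]=2\E_{1/2}[x\chi_j]$. Hence $\sum_j|\E_{1/2}[\delta_jx]|\le2\sqrt n\,\|x\|$, and the index is $3$-stable.

Let $F=u_1x$ with $x=\operatorname{sign}(\chi_2+\dots+\chi_m)$. Then $\|\delta_1F\|=1$, and by \eqref{eq:khin},
\[
\phi_1(F)+\phi_1(-F)=\frac1{\sqrt n}\sum_{j\ne1}\big|\E_{1/2}[\delta_jx]\big|
\ge\frac2{\sqrt n}\,\E_{1/2}|\chi_2+\dots+\chi_m|\ge2\sqrt{\frac{m-1}{3n}} .
\]
As before, this shows that the order $\sqrt{m/n}$ is optimal for stable indices.

\subsection{Independence of the Axioms}\label{sec:indep}

Assume $2\le k<|N|$.

\emph{Efficiency.} The index $\phi_S(F)=\max_W\delta_SF(W)$ is symmetric, monotone, stable and exact. It is not linear.

\emph{Symmetry.} The index that \cite{DSA} attach to one fixed ordering of the features is efficient, monotone and exact, and differs from $\I$. Symmetry is also needed for linearity. On $N=\{1,2,\dots\}$, put
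\[
\phi_1=\max\big(\delta_1F(\emptyset),\delta_1F(2)\big),\qquad
\phi_2=\min\big(\delta_2F(\emptyset),\delta_2F(1)\big),
\]
with $\phi_i=\delta_iF(\{1,\dots,i-1\})$ for $i\ge3$ and $\phi_S=0$ for $s\ge2$. This index is efficient, monotone and stable, but not linear.

\emph{Exactness.} The monotone index of Section~\ref{sec:or} is exact on crosses of every size except $\ell$. So for finite $N$, none of the sizes $2,\dots,k$ can be omitted from axiom 4.

\emph{Monotonicity.} For finite $N$, take $\ell=k$ and $\theta_T=\min(|a_T|,|a_N|)$ in \eqref{eq:transfer}. The index is stable. It agrees with $\I$ on every $cu_S$ and on every model with a dummy feature, but not on $u_T+u_N$. Thus stability cannot replace monotonicity in Theorem~\ref{thm:unique}, and Corollary~\ref{cor:one}(ii) needs infinite $N$.

\emph{Stability.} For infinite $N$, take $\ell=2$ and $\theta_T=h(a_T)$. The index is efficient, symmetric and marginal, but not linear. Thus marginality cannot replace stability in Theorem~\ref{thm:main}.

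\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:rate}}

The idea is to place many copies of a model on disjoint blocks of features. By \eqref{eq:sep}, their effects on the gradient of $\Psi_S$ add up. The gradient is bounded, and symmetry limits cancellation among the effects, so each effect must be small.

For a finite set $V$, we give $\G^V=\R^{2^V}$ the inner product $\langle p,x\rangle=\sum_Wp(W)x(W)$ and write $\|p\|_1=\sum_W|p(W)|$. Permutations of $V$ act by permuting coordinates.

\begin{lemma}\label{lem:key}
Let $\Psi:\G^V\to\R$ be continuously differentiable and invariant under permutations of $V$. Suppose it satisfies \eqref{eq:sep} whenever $x$ and $y$ have disjoint carriers. Write $p_z=\nabla\Psi(z)$, and suppose $\|p_z\|_1\le\Lambda$ for all $z$. If $x$ has carrier $B$ and $M\ge1$ is an integer with $2M|B|\le|V|$, then
\[
|\Psi(x)-\Psi(0)-\langle p_0,x\rangle|\le2\Lambda\sqrt{3/M}\;\|x\|.
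\]
If $\Psi$ is nondecreasing, the right side can be replaced by $2\Lambda\|x\|/M$.
\end{lemma}

\begin{proof}
Fix any $z$ with carrier $B$. Choose disjoint blocks $B_1=B,B_2,\dots,B_M$ and $B_1',\dots,B_M'$ in $V$, each identified with $B$ by a fixed bijection. Let $z_l$ be the copy of $z$ on $B_l$, so that $z_1=z$. Let $\tau_l$ be the permutation that exchanges $B_l$ and $B_l'$. The $\tau_l$ are commuting involutions.

\emph{The effects add up.} Put $Z=z_1+\dots+z_M$. Differentiating \eqref{eq:sep} in its base point at $0$ gives $p_{y+y'}+p_0=p_y+p_{y'}$ whenever $y,y'$ have disjoint carriers. By induction,
\begin{equation}\label{eq:add}
p_Z=p_0+\sum_{l=1}^M(p_{z_l}-p_0).
\end{equation}

\emph{Their signs can be chosen freely.} Invariance gives $p_{\pi y}=\pi p_y$ for every permutation $\pi$. So $p_0$ is fixed by every $\tau_l$, and $p_{z_l}$ is fixed by $\tau_{l'}$ for $l'\ne l$. Define
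\[
q_l=\tfrac12(p_{z_l}-\tau_lp_{z_l}),\qquad e=p_Z-\sum_lq_l .
\]
Then $\tau_lq_l=-q_l$, and $\tau_{l'}q_l=q_l$ for $l'\ne l$. By \eqref{eq:add},
\[
e=p_0+\sum_l\big(\tfrac12(p_{z_l}+\tau_lp_{z_l})-p_0\big),
\]
which is fixed by every $\tau_l$. Hence, for every $\sigma\in\{\pm1\}^M$, the vector
\begin{equation}\label{eq:signs}
e+\sum_l\sigma_lq_l
\end{equation}
is the image of $p_Z$ under $\prod_{l:\sigma_l=-1}\tau_l$. In particular its $\ell_1$ norm is at most $\Lambda$. Taking the half-sum and half-difference for $\sigma$ and $-\sigma$ gives $\|e\|_1\le\Lambda$ and $\|\sum_l\sigma_lq_l\|_1\le\Lambda$.

\emph{Each effect is small.} Exchanging $B_1$ with $B_l$ and $B_1'$ with $B_l'$ maps $q_1$ to $q_l$. So all the $q_l$ have the same $\ell_1$ norm $\beta$. Average $\|\sum_l\sigma_lq_l\|_1$ over $\sigma$ and apply \eqref{eq:khin} in each coordinate. This gives $M\beta/\sqrt{3M}\le\Lambda$, that is, $\beta\le\Lambda\sqrt{3/M}$.

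If $\Psi$ is nondecreasing, then $p_Z\ge0$, so every vector \eqref{eq:signs} is nonnegative. Choosing $\sigma$ separately for each coordinate $W$ gives $\sum_l|q_l(W)|\le e(W)$. Summing over $W$ gives $\beta\le\Lambda/M$.

\emph{The gradient is almost constant.} The model $x'=\tau_1x$ has carrier $B_1'$, which is disjoint from $B$. By \eqref{eq:sep}, $\Psi(z+tx')-\Psi(z)=\Psi(tx')-\Psi(0)$ for all $t$. Differentiating at $t=0$,
\[
\langle p_z,x'\rangle=\langle p_0,x'\rangle=\langle p_0,x\rangle .
\]
Therefore
\[
|\langle p_z-p_0,x\rangle|=|\langle p_z,x-\tau_1x\rangle|=2|\langle q_1,x\rangle|\le2\beta\|x\|.
\]
The bounds on $\beta$ hold for every $z$ with carrier $B$. Take $z=tx$ and integrate over $0\le t\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Suppose first that every $\phi_S$ is continuously differentiable. Let
\[
L_S(F)=\lim_{t\downarrow0}\frac{\phi_S(tF)-\phi_S(0)}t .
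\]
This index is linear. It inherits efficiency, symmetry and $K$-stability from $\phi$, and also monotonicity if $\phi$ is monotone.

Let $C$ be a carrier of $F$ of size $m$. If $S\not\subseteq C$, then $\delta_SF=0$ and there is nothing to prove. If $n<2m$, stability bounds the error by $2K\|\delta_SF\|$, where we may take $K=1$ in the monotone case by Lemma~\ref{lem:stable}. This is below the claimed bounds.

So let $S\subseteq C$ and $n\ge2m$, and put $M=\lfloor n/(2m)\rfloor\ge n/(4m)$. For nonempty $R\subseteq S$, let $x_R=u_{S\setminus R}\,\delta_SF$. It has carrier $C\setminus R$, and $\|x_R\|\le\|\delta_SF\|$. Lemma~\ref{lem:psi}(a) and its derivative at $0$ give
\[
\phi_S(F)-\phi_S(0)-L_S(F)=\sum_{\emptyset\ne R\subseteq S}(-1)^{s-r}
\Big(\Psi_R(x_R)-\Psi_R(0)-\langle\nabla\Psi_R(0),x_R\rangle\Big).
\]
We apply Lemma~\ref{lem:key} to $\Psi_R$, with $V=N\setminus R$ and $B=C\setminus R$. The size condition holds because $2M(m-r)\le n-r$. Invariance follows from the symmetry axiom, and \eqref{eq:sep} is Lemma~\ref{lem:psi}(c).

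By Lemma~\ref{lem:psi}(d) we may take $\Lambda=2^rK$. Since $\sum_{R\subseteq S}2^r=3^s$, the error is at most
\[
3^sK\cdot2\sqrt{12m/n}\;\|\delta_SF\|\le7\cdot3^sK\sqrt{m/n}\;\|\delta_SF\|.
\]
If $\phi$ is monotone, then by Lemma~\ref{lem:psi}(b) and (d) the gradient of $\Psi_R$ is nonnegative and its coordinates sum to $1$. So we may take $\Lambda=1$, and the error is at most $2^s\cdot8(m/n)\|\delta_SF\|$.

For general $\phi$, let $\xi\in\G^N$ have independent standard Gaussian values, and put
\[
\phi^\varepsilon_S(F)=\E\,\phi_S(F+\varepsilon\xi).
\]
This is the convolution of a Lipschitz function with a Gaussian density, so it is smooth, and it converges to $\phi_S$ as $\varepsilon\to0$. The index $\phi^\varepsilon$ is efficient because $\E\xi=0$. It is symmetric because the law of $\xi$ is invariant under permutations. It is $K$-stable, and it is monotone if $\phi$ is.

The first part of the proof gives linear indices $L^\varepsilon$, with bounds that do not depend on $\varepsilon$. The $K$-stable linear indices form a compact subset of a finite-dimensional space. So $L^\varepsilon$ converges to some $L$ along a sequence $\varepsilon\to0$, and all the required properties pass to the limit.
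\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $\phi$ be efficient, symmetric and $K$-stable.

\emph{Linearity.} By symmetry, $\phi_S(0)$ depends only on $s$. There are infinitely many sets of each size, so convergence of the series in axiom 1 forces $\phi(0)=0$. By marginality, $\phi_S(F)=0$ whenever some carrier of $F$ does not contain $S$. Hence, for every finite $N'\subset N$ with $|N'|\ge k$, restricting to models with carrier $N'$ and to sets $S\subseteq N'$ gives an efficient, symmetric, $K$-stable index on $N'$.

Fix $S$, models $F$ and $G$, and $\alpha\in\R$. Let $N'$ contain $S$ and a fixed common carrier of $F$ and $G$. Apply Theorem~\ref{thm:rate} on $N'$ to $F$, $G$ and $F+\alpha G$. The terms involving $L$ cancel, so
\[
|\phi_S(F+\alpha G)-\phi_S(F)-\alpha\phi_S(G)|\le A/\sqrt{|N'|},
\]
where $A$ does not depend on $N'$. Letting $|N'|\to\infty$ shows that $\phi$ is linear.

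\emph{Representation.} This step is the classical argument for the Hausdorff moment problem; compare \cite{DNW,FKM}. Fix $S$. For $J$ disjoint from $S$ with $|J|=j$, the number $w_j=\phi_S(u_{S\cup J})$ depends only on $s$ and $j$.

Take $V$ disjoint from $S$, of finite size $v$. For $U\subseteq V$, let $e_U(W)$ be the indicator of $W\cap V=U$, and put $p(U)=\phi_S(u_Se_U)$. Stability, applied to the models $0$ and $u_S\sum_U\pm e_U$, gives $\sum_U|p(U)|\le K$. If $\phi$ is monotone, then $p(U)\ge0$.

For $J\subseteq V$ we have $u_J=\sum_{U\supseteq J}e_U$. Averaging over all such $J$ of size $j$ gives
\[
w_j=\sum_{U\subseteq V}p(U)\,\binom{|U|}j\Big/\binom vj .
\]
Let $\nu_v$ be the signed measure that places mass $p(U)$ at $|U|/v$ for each $U$. Its total variation is at most $K$. For fixed $j$, the difference $\binom ij/\binom vj-(i/v)^j$ tends to $0$ as $v\to\infty$, uniformly in $0\le i\le v$. So $\int t^jd\nu_v\to w_j$.

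Any weak-$*$ limit point $\mu_s$ of the measures $\nu_v$ therefore has moments $w_j$, and it is nonnegative if $\phi$ is monotone. It is unique because polynomials are dense in $C[0,1]$. Formula \eqref{eq:rep} now holds for $F=u_T$ with $S\subseteq T$. For all other $T$, both sides vanish. By linearity it holds for every $F$.

\emph{Efficiency and the converse.} For any finite signed measures, \eqref{eq:rep} defines a linear, symmetric, stable index with finitely many nonzero terms on each model. It is monotone if the measures are nonnegative. It is efficient if and only if it is efficient on every $u_T$ with $|T|=d\ge1$, that is,
\[
\sum_{s=1}^{\min(k,d)}\binom ds\int_{[0,1]}t^{d-s}\,d\mu_s(t)=1\qquad\text{for all }d\ge1 .
\]
This is \eqref{eq:taylor} for $g=t^d$, so it is equivalent to \eqref{eq:taylor} for all polynomials. Finally, an index that satisfies axioms 1--3 is stable by Lemma~\ref{lem:stable}, so the last assertion of the theorem follows.
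\end{proof}

\end{document}
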